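\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{frontmatter}

\title{Closed form traveling waves of complex Ginzburg-Landau equations,
without the assumption of meromorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We say that a function has a closed form if it can be built in finitely many
steps from solutions of algebraic differential equations of order at most two,
solutions of linear differential equations of any order, and abelian functions.
For the one-dimensional complex Ginzburg-Landau equation with a dissipative
polynomial nonlinearity of any degree, we prove that a traveling wave has a
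closed form if and only if its squared modulus obeys a first order autonomous
algebraic equation, and that only finitely many such equations occur.
In the cubic and quintic cases, every singlevalued closed form is meromorphic,
hence is one of the eleven solutions listed by Conte, Musette, Ng and Wu.
The same holds without singlevaluedness when one real parameter avoids an
explicit countable set. Outside this set, the homoclinic hole of van Hecke has
no closed form.
\end{abstract}

\begin{keyword}
complex Ginzburg-Landau equation \sep traveling waves \sep closed-form solutions
\sep irreducibility \sep Darboux polynomials \sep homoclinic hole
\MSC 34M04 \sep 34M15 \sep 12H05 \sep 35Q56
\end{keyword}

\end{frontmatter}

% ======================================================================
\section{Introduction}

The equation named after the 1950 work of Ginzburg and Landau \cite{GL} is now
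the standard model for the envelope of a wave near an oscillatory instability,
from hydrodynamics to laser physics \cite{AK}. In one space dimension and with a
polynomial nonlinearity, it reads
\begin{equation}
iA_t+pA_{xx}+\sum_{k=1}^{n}q_k|A|^{2k}A-i\gamma A=0,\qquad
\frac{q_n}{p}=d=d_r+id_i,\quad d_i\neq0,
\label{CGL}
\end{equation}
with $p,q_k$ complex and $\gamma,d_r,d_i$ real. The values $n=1$ and $n=2$ define
the cubic and quintic equations CGL3 and CGL5. The dissipativity condition
$d_i\neq0$ is assumed throughout.

Much of the dynamics is organized by traveling waves \cite{vSH},
\[
A=a(\xi)e^{i(\kappa_r\xi/2-\omega t)},\qquad \xi=x-ct,\qquad
c/p=\kappa_r-i\kappa,
\]
in which $c,\omega,\kappa_r,\kappa$ are real. The profile $a$, its conjugate $b$
and the squared modulus $M=ab$ obey
\begin{gather}
a''-\kappa a'+f(M)a=0,\qquad b''-\kappa b'+\bar f(M)b=0,
\label{ab}\\
f(M)=\frac{\omega-i\gamma}{p}+\frac{\kappa_r^2}{4}-\frac{i\kappa_r\kappa}{2}
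+\sum_{k=1}^n\frac{q_k}{p}M^k,\nonumber
\end{gather}
where $\bar f$ has the conjugate coefficients. With $u=a'/a$ and $v=b'/b$, this
becomes a third order system of ordinary differential equations (ODEs),
\begin{equation}
M'=(u+v)M,\qquad u'=-u^2+\kappa u-f(M),\qquad v'=-v^2+\kappa v-\bar f(M).
\label{S}
\end{equation}
From now on, a \emph{traveling wave} is any local analytic solution of
(\ref{S}) with $M$ nonconstant, and $\xi$ is complex.

The most complete result on exact solutions is due to Conte, Musette, Ng and Wu
\cite[Theorem 1]{CMNW}: for $\gamma\neq0$, CGL3 and CGL5 have exactly eleven
traveling waves with $M$ meromorphic on $\CC$, each of which exists only under
constraints on the parameters. These authors leave two questions open. The first
is to find singlevalued closed forms which are not meromorphic and need fewer
constraints. The second is to find an expression for the CGL3 homoclinic hole
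observed numerically by van Hecke \cite{vH}.

Here we remove the assumption of meromorphy. We use the classical functions of
Painlev\'e and Umemura \cite{Pai,Ume}, enlarged by the solutions of all algebraic
ODEs of orders one and two.

\begin{definition}\label{def}
A function \emph{has a closed form} if it belongs to the last member of a chain
$\CC=K_0\subset K_1\subset\dots\subset K_N$ of differential fields of meromorphic
functions on a disc, each step being of one of the following types.
\begin{enumerate}
\item[(i)] $K_{j+1}$ has transcendence degree at most two over $K_j$.
\item[(ii)] $K_{j+1}$ is generated over $K_j$ by the components of a solution of
a linear system $y'=By$ of any size, the entries of $B$ being in $K_j$.
\item[(iii)] $K_{j+1}$ is generated over $K_j$ by the coordinates of the image of
$(h_1,\dots,h_g)\in K_j^g$ in an abelian variety $\CC^g/\hbox{lattice}$, i.e.\ by
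abelian functions of $h_1,\dots,h_g$.
\end{enumerate}
\end{definition}

This class contains the elementary, Liouvillian, elliptic, hypergeometric and
Lambert functions, the six Painlev\'e transcendents, and all finite compositions
and quadratures of these. Branch points, essential singularities and natural
boundaries are allowed. The amplitude $a$ has a closed form if and only if $M$
has one, by (\ref{ab}) and Lemma \ref{Lgen} below.

We call \emph{subequation} an irreducible polynomial relation $F(M,M')=0$ with
constant coefficients. We call the ratio $d_r/d_i$ \emph{exceptional} if one of
the two real roots $\alpha$ of
\begin{equation}
\alpha^2-\Big(1+\frac2n\Big)\frac{d_r}{d_i}\,\alpha-\frac{n+1}{n^2}=0
\label{alpha}
\end{equation}
satisfies $1-8(n+2)\alpha^2=r^2$ with $r$ rational, $0\le r<1$. The exceptional
ratios form a countable set, in particular
\begin{equation}
\hbox{(CGL3)}\ \ \Big|\frac{d_r}{d_i}\Big|=\frac{47+r^2}{6\sqrt{6(1-r^2)}}>3.19,
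\qquad
\hbox{(CGL5)}\ \ \Big|\frac{d_r}{d_i}\Big|=\frac{23+r^2}{8\sqrt{2(1-r^2)}}>2.03.
\label{exc}
\end{equation}
Our main result is then as follows.

\begin{theorem}\label{Tmain}
Fix $n\ge1$ and the parameters $p,q_k,\gamma,c,\omega$, with $d_i\neq0$.
\begin{enumerate}
\item[(a)] A traveling wave has a closed form if and only if $M$ obeys a
subequation. Only finitely many subequations occur.
\item[(b)] If $d_r/d_i$ is not exceptional, there are at most four subequations,
and their degree in $M'$ is at most four.
\item[(c)] For CGL3 and CGL5, let $M$ have a closed form. If $M$ is singlevalued,
or if $d_r/d_i$ is not exceptional, then $M$ is meromorphic on $\CC$. For
$\gamma\neq0$ it is therefore one of the eleven solutions of \cite{CMNW}.
\item[(d)] For $n\ge3$, no closed form $M$ is singlevalued.
\end{enumerate}
\end{theorem}

Here \emph{singlevalued} only means that two analytic continuations of $M$ to the
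same point coincide, whatever the domain of existence. Part (c) contains the
theorem of \cite{CMNW}, whose enumeration it uses, since every meromorphic $M$ is
elliptic or degenerate elliptic \cite{CN}. It answers the first question in the
negative for all parameter values, and the second one in the negative for all
nonexceptional ratios (Corollary \ref{Chole}). Table \ref{Tab} summarizes the
situation.

\begin{table}[ht]
\caption{Closed form traveling waves of (\ref{CGL}). Subequations are counted for
fixed parameters.}
\label{Tab}
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Equation & Ratio $d_r/d_i$ & Singlevalued $M$ & Multivalued $M$\\ \hline\hline
CGL3/5 & not exceptional & the eleven of \cite{CMNW} & none\\ \hline
CGL3/5 & exceptional & the eleven of \cite{CMNW} &
finitely many subequations, if any\\ \hline
$n\ge3$ & not exceptional & none & at most four subequations\\ \hline
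$n\ge3$ & exceptional & none & finitely many subequations\\ \hline
\end{tabular}
\end{center}
\end{table}

Section \ref{Sprev} discusses earlier work, and section \ref{Ssing} describes the
movable singularities. Section \ref{Smeth} establishes an irreducibility property
of (\ref{S}), from which Theorem \ref{Tmain} is deduced in section \ref{Sappl}.
The proofs use no computer algebra.

% ======================================================================
\section{Previous methods}
\label{Sprev}

Exact traveling waves have been sought in three ways.

\begin{enumerate}
\item
One assumes an expression with adjustable coefficients. This produced the pulse,
front and hole of CGL3 \cite{HS,NB,BN} and their CGL5 counterparts
\cite{vSH,MCC}. Such an assumption says nothing about other expressions. The
periodic waves recently reported in \cite{KT} require $q_1/p$ to be real, so they
do not concern (\ref{CGL}).

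\item
One assumes $M$ to be meromorphic on $\CC$. Following Eremenko \cite{Ere}, Conte
and Ng \cite{CN} proved that $M$ is then elliptic or degenerate elliptic, and the
subequation method \cite{MC} leads to the list of \cite{CMNW}. The argument rests
on Nevanlinna theory, and it does not apply to a function which is branched or
has a natural boundary.

\item
One assumes a first order algebraic ODE whose solutions may be multivalued. For
CGL5 with an additional Raman term, this yields kinks expressed by the Lambert
function \cite{Nisha}, see also \cite{Vas} and the review \cite{CMNW25}. Closed
forms can therefore be nonmeromorphic for equations very close to (\ref{CGL}).
Demina \cite{Dem1,Dem2} made the search for such first order equations systematic
by means of Puiseux series. The existence of the first order equation remains an
assumption.
\end{enumerate}

Proving that no other closed form exists is a problem of irreducibility in the
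sense of Painlev\'e. It was solved for the first Painlev\'e equation by Nishioka
\cite{Nis} and Umemura \cite{Ume}, and related to the model theoretic notion of
strong minimality by Nagloo and Pillay \cite{NP}. Strong minimality is known for
equations with generic coefficients \cite{DF,Jao}, which (\ref{S}) is not. The
criterion of Jaoui \cite[Theorem C]{Jao} applies to individual vector fields, but
it requires an equilibrium which lies on no invariant algebraic curve or surface,
and controlling these is the main difficulty here. We know of no earlier
irreducibility result for CGL.

% ======================================================================
\section{Movable singularities of CGL}
\label{Ssing}

We first record the known fact \cite{MC} that the phase is determined by $M$. All
differential fields below contain $\CC$ among their constants.

\begin{lemma}\label{Lgen}
If $(M,u,v)$ solves (\ref{S}) in a differential field and $M\notin\CC$, then $u$
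and $v$ belong to $\CC(M,M',M'',M''')$.
\end{lemma}

\begin{proof}
One has $u+v=M'/M$ and $2uv=M''/M-\kappa M'/M+f+\bar f$. Hence $J=M(u-v)$ has its
square in $\CC(M,M',M'')$. Moreover $J'=\kappa J-(f-\bar f)M$, so that
$(J^2)'-2\kappa J^2=-2(f-\bar f)MJ$. The factor $(f-\bar f)M$ is nonzero because
$d\neq\bar d$.
\end{proof}

To study the points where $M$ is infinite, we use a weighted chart, as in
\cite{Chi}. Let $m=2$ for $n$ odd and $m=1$ for $n$ even, and set
\begin{equation}
\nu=\frac{mn}{2},\qquad \sigma=\frac1n,\qquad
M=s^{-m},\quad u=s^{-\nu}U,\quad v=s^{-\nu}V.
\label{chart}
\end{equation}
Thus $\nu=1$ for CGL3 and CGL5. System (\ref{S}) gives $s'=-s^{1-\nu}(U+V)/m$,
and the derivation $\theta=(s/s')\,{\rm d}/{\rm d}\xi$ is the vector field
\begin{equation}
\begin{aligned}
\theta s=s,\qquad
\theta U&=\nu U+m\,\frac{U^2-\kappa s^\nu U+s^{2\nu}f(s^{-m})}{U+V},\\
\theta V&=\nu V+m\,\frac{V^2-\kappa s^\nu V+s^{2\nu}\bar f(s^{-m})}{U+V}.
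\end{aligned}
\label{theta}
\end{equation}
Here $s^{2\nu}f(s^{-m})$ is a polynomial in $s$ with constant term $d$. Let
$\theta_0$ be the restriction of $\theta$ to the plane $s=0$.

A point of this plane with $U+V\neq0$ can be written uniquely as
$U=\ell(-\sigma+i\alpha)$, $V=\ell(-\sigma-i\alpha)$, with $\ell\neq0$. It is a
zero of $\theta$ when $U^2-\ell U+d=V^2-\ell V+\bar d=0$, i.e.
\[
d_r=\ell^2(\alpha^2-\sigma-\sigma^2),\qquad d_i=\ell^2(1+2\sigma)\alpha .
\]
There are therefore four \emph{singular points} $(\alpha,\pm\ell)$, with $\alpha$
a root of (\ref{alpha}). At such a point, the Jacobian matrix of $\theta_0$ is
\[
\mathcal{J}=\nu\begin{pmatrix}1+(1+4\sigma)y_+&y_+\\
y_-&1+(1+4\sigma)y_-\end{pmatrix},\qquad y_\pm=\frac{1\mp in\alpha}{2}.
\]
Its trace is $\nu(3+4\sigma)$, and its eigenvalues $\lambda_\pm$ satisfy
\begin{gather}
\lambda_+\lambda_-=(m+\nu)(m+2\nu)+2(n+2)\nu^2\alpha^2,
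\label{prod}\\
\lambda_\pm=\nu j_\pm,\qquad
j_\pm=\frac32+\frac2n\pm\frac12\sqrt{1-8(n+2)\alpha^2}.
\label{fuchs}
\end{gather}
For $n=1,2$, the $j_\pm$ are the known Fuchs indices \cite{CT,MCC}.

We call a singular point \emph{rigid} if its indices $j_\pm$ are not rational.
The product of the roots of (\ref{alpha}) is $-(n+1)/n^2$, so one root has
$\alpha^2\ge(n+1)/n^2>1/(8(n+2))$. \emph{The indices of this root are never
real}, and its two points are rigid. The other two points are rigid unless
$d_r/d_i$ is exceptional.

% ======================================================================
\section{An exhaustive method for closed forms}
\label{Smeth}

We study the algebraic surfaces and curves invariant under (\ref{S}), allowing
their coefficients to lie in an arbitrary differential field $K$. The method
combines four known ideas.

\begin{enumerate}
\item
The reduction of irreducibility to the absence of invariant hypersurfaces over
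$K$, and the use of weights to remove the derivation of $K$ \cite{Nis,Ume}.
\item
The link between the weight of an invariant polynomial and the Fuchs indices
\cite{Yos,LV}.
\item
The description of an invariant curve by its series at infinity
\cite{Ere,Dem1,Dem2}.
\item
The construction of an auxiliary polynomial by counting dimensions, as in
Siegel's lemma.
\end{enumerate}

We also use two classical theorems \cite[\S\S4--5]{IY}. By Poincar\'e's theorem, a
planar holomorphic vector field whose eigenvalues at a zero have a nonreal ratio
is holomorphically linearizable there. By the Poincar\'e-Dulac theorem, a formal
change of coordinates removes all the nonresonant nonlinear monomials of a vector
field.

% ----------------------------------------------------------------------
\subsection{Absence of invariant surfaces}

Let $a,b,a_1,b_1$ be indeterminates, the last two standing for $a',b'$. Give them
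the \emph{weights} $1,1,n+1,n+1$ and the \emph{charges} $1,-1,1,-1$. System
(\ref{ab}) defines a derivation $X$ of the polynomial ring. It preserves the
charge and raises the weight by at most $n$, and the part which raises the weight
by exactly $n$ is
\begin{equation}
X_\infty=X_0+X_1,\qquad X_0=a_1\partial_a+b_1\partial_b,\qquad
X_1=-(ab)^n\big(d\,a\,\partial_{a_1}+\bar d\,b\,\partial_{b_1}\big).
\label{Xinf}
\end{equation}

\begin{lemma}\label{Lhom}
Over any field containing $\CC$, no nonconstant polynomial $H(a,b,a_1,b_1)$,
homogeneous in weight and in charge, divides $X_\infty H$.
\end{lemma}

\begin{proof}
Suppose that $H$ does, with weight $W$ and charge $\chi$. The quotient has weight
$n$ and charge zero, so
\begin{equation}
X_\infty H=\beta M^{n/2}H,
\label{darb}
\end{equation}
with $\beta$ a scalar, which is zero if $n$ is odd. For given $W$ and $\chi$,
this is an algebraic system over $\CC$ in $\beta$ and the coefficients of $H$. By
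the Nullstellensatz we may assume these to be complex. Every irreducible factor
of $H$ is homogeneous and divides its own image by $X_\infty$, so we may also
assume $H$ irreducible. It is not proportional to $a$ or $b$.

Substitute $b=M/a$, $a_1=au$, $b_1=bv$ and (\ref{chart}). Then
\[
H=a^\chi s^{-m(W-\chi)/2}\,\Phi(U,V),
\]
with $\Phi$ a nonzero polynomial. It has no multiple factor, because the
substitution is an unramified covering of the set $ab\neq0$. Equation
(\ref{darb}) becomes
\[
\theta_0\Phi=\mu\Phi,\qquad
\mu=\frac{m(W-\chi)}{2}+m\,\frac{\chi U-\beta}{U+V}.
\]
At the singular point $(\alpha,\ell)$, the value of $\mu$ is
$\mu_0=\nu(W/n-i\alpha\chi+\beta/\ell)$.

Choose a root $\alpha$ with nonreal indices. Then $\lambda_+/\lambda_-$ is not
real, and in suitable local coordinates
$\theta_0=\lambda_+z_+\partial_{z_+}+\lambda_-z_-\partial_{z_-}$. The numbers
$k\lambda_++l\lambda_-$ ($k,l\ge0$ integers) are pairwise distinct, and their
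real part is at least one for $(k,l)\neq(0,0)$. Hence $\mu-\mu_0=\theta_0h$ for a
holomorphic germ $h$. The germ $e^{-h}\Phi$ is an eigenvector of $\theta_0$ with
eigenvalue $\mu_0$, so it is a monomial in $z_+,z_-$. Its exponents are $0$ or
$1$, since $\Phi$ has no multiple factor. Applied to both points
$(\alpha,\pm\ell)$, this gives
\begin{equation}
\frac Wn-i\alpha\chi\pm\frac\beta\ell\ \in\ \{0,\ j_+,\ j_-,\ j_++j_-\}
\qquad\hbox{for both signs}.
\label{index}
\end{equation}
Add these two relations and take the real part. If $k$ is the total number of
indices on their right hand sides, one obtains
\begin{equation}
W=\frac{k(3n+4)}{4},\qquad k\in\{1,2,3,4\},
\label{weights}
\end{equation}
the value $k=0$ being excluded by $W>0$. If $k=3$, the two right hand sides
differ, so $\beta\neq0$. If $k=4$, they are equal and real, so $\beta=\chi=0$.
These four weights are ruled out by a short computation in \ref{App}.
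\end{proof}

Let $K$ be a differential field. We denote by $D$ the derivation of $K[M,u,v]$
which extends that of $K$ according to (\ref{S}).

\begin{lemma}\label{Lsurf}
If an irreducible $G\in K[M,u,v]$ divides $DG$, then $G$ is proportional to $M$.
\end{lemma}

\begin{proof}
Suppose not, and write $G(ab,a_1/a,b_1/b)=a^kb^lH$, with $k,l\in\mathbb{Z}$ and
$H$ a polynomial prime to $ab$. Then $H$ is nonconstant and homogeneous in
charge. Extend $D$ to these variables as $\partial_K+X$, where $\partial_K$
differentiates the coefficients. One has $DH=\Lambda H$ with
$\Lambda=DG/G-ku-lv\in K[a^{\pm1},b^{\pm1},a_1,b_1]$. Since $DH$ is a polynomial
and $H$ is prime to $ab$, $\Lambda$ is a polynomial, and its weight is at most
$n$. As $\partial_K$ does not raise the weight, the part of highest weight of $H$
divides its image by $X_\infty$. This contradicts Lemma \ref{Lhom}.
\end{proof}

% ----------------------------------------------------------------------
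\subsection{Places of an invariant curve}
\label{Splaces}

In this subsection and the next, $K$ is an algebraically closed differential
field, $(M,u,v)$ solves (\ref{S}) in an extension of $K$, $M\notin\CC$, and
$\FF=K(M,u,v)$ has transcendence degree one over $K$. By Lemma \ref{Lgen},
$M\notin K$, so $M$ has a pole at some place of $\FF/K$.

Fix a place, with uniformizer $\tau$, and embed $\FF$ in $K((\tau))$. Whenever
$s=M^{-1/m}$ is needed, we first extend the place to $\FF(s)$. The derivation
extends to $K((\tau))$ by
$\phi'=\partial_K\phi+\tau'\,{\rm d}\phi/{\rm d}\tau$. Indeed, this formula is
correct on $K(\tau)$, over which $\FF$ is algebraic. Set
\[
\eta=\tau'/\tau,\qquad \rho=\min(0,\ord\eta),
\]
and write $o(1)$ for any series of positive order. For every $\phi\neq0$,
\begin{equation}
\ord\phi'\ge\ord\phi+\rho,\qquad\hbox{and}\qquad
\phi'/\phi=\eta\,(\ord\phi+o(1))\quad\hbox{if }\rho<0.
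\label{logder}
\end{equation}

\begin{lemma}\label{Lplace}
(a) Where $M$ is finite, so are $Mu$, $Mv$ and $Muv$.

(b) At a pole of $M$, one has $n\ord M=2\rho$, the value of $(s,U,V)$ is one of
the four singular points, and for every $\phi\neq0$
\begin{equation}
\theta\phi=\Big(\frac{\ord\phi}{\ord s}+o(1)\Big)\phi .
\label{thetaord}
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\ord u\ge\rho$. Otherwise $u^2$ dominates $u'$ and
$\kappa u$, so $f(M)=-u^2(1+o(1))$ and $M$ has a pole. Since $u+v=M'/M$ has order
at least $\rho$, one has $v=-u(1+o(1))$, and likewise
$\bar f(M)=-v^2(1+o(1))$. The ratio of these relations gives $d=\bar d$, which is
excluded. By symmetry $\ord v\ge\rho$.

If $\rho=0$, then $u$, $v$, $f(M)$ and $M$ are finite, and there is nothing more
to prove. Let $\rho<0$, and write $u=\eta(u_0+o(1))$, $v=\eta(v_0+o(1))$ with
$u_0,v_0\in K$. By (\ref{S}) and (\ref{logder}),
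\[
\ord M=u_0+v_0,\quad
f(M)=-\eta^2\big(u_0(u_0+\rho)+o(1)\big),\quad
\bar f(M)=-\eta^2\big(v_0(v_0+\rho)+o(1)\big).
\]
In particular $n\ord M\ge2\rho$.

If $n\ord M>2\rho$, then $u_0,v_0\in\{0,-\rho\}$, and $M$ is finite. If $u$ has a
pole, then $u'$ and $u^2$ have the same order, so $\ord u=\rho$ and $u_0=-\rho$.
In all cases $\ord u\ge-u_0$, and similarly $\ord v\ge-v_0$. This proves (a).

If $n\ord M=2\rho$, then $M$ has a pole and $\ord s^\nu=-\rho$. Hence $U$ and $V$
are finite, and $U+V=s^\nu M'/M$ does not vanish. Formula (\ref{thetaord})
follows from (\ref{logder}). It shows that $\theta U$ and $\theta V$ vanish at
the place, which proves (b).
\end{proof}

We say that a pole of $M$ \emph{lies at} the singular point given by (b).

\begin{lemma}\label{Lrigid}
To each rigid point is attached a pair of series $\varphi(s)\in\CC[[s]]^2$, which
depends only on the parameters, such that $(U,V)=\varphi(s)$ at every pole of $M$
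lying at this point.
\end{lemma}

\begin{proof}
The matrix $k-\mathcal{J}$ is invertible for every integer $k\ge1$. Therefore
(\ref{theta}), with $\theta=s\,{\rm d}/{\rm d}s$, has a unique formal solution
$\varphi(s)$ through the point, and its coefficients are complex. The difference
$z=(U,V)-\varphi(s)$ has positive order and obeys
$\theta z=(\mathcal{J}+o(1))z$. If $z=z_k\tau^k+\cdots$ with $z_k\neq0$, then
(\ref{thetaord}) gives $\mathcal{J}z_k=(k/\ord s)z_k$. This is impossible because
$\mathcal{J}$ has no rational eigenvalue.
\end{proof}

% ----------------------------------------------------------------------
\subsection{An auxiliary polynomial}

At a nonrigid point, the series for $(U,V)$ may contain arbitrary coefficients at
fractional powers of $s$. The next lemma replaces uniqueness. It relies on the
positivity of the last term of (\ref{prod}).

\begin{lemma}\label{Laux}
Let $d_r/d_i$ be exceptional. There is a nonzero polynomial $R$ with complex
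coefficients, which depends only on the parameters, such that $R(M,u,v)=0$
whenever all the poles of $M$ lie at nonrigid points.
\end{lemma}

\begin{proof}
The two nonrigid points have the same eigenvalues, with
$1<\lambda_-\le\lambda_+$. For $n$ odd they are exchanged by $s\to-s$, and we
choose the sign of $s$ at each pole so that only one of them occurs. There are
thus $2/m$ points to consider.

At each of them, the Poincar\'e-Dulac theorem provides formal coordinates
$(s,z_-,z_+)$ over $\CC$ in which
\[
\theta s=s,\qquad \theta z_-=\lambda_-z_-+N_-(s),\qquad
\theta z_+=\lambda_+z_++N_+(s,z_-).
\]
Every monomial $s^hz_-^k$ of the polynomial $N_\pm$ satisfies
$h+k\lambda_-=\lambda_\pm$; this includes a possible Jordan block. The coordinate
$s$ is unchanged, its equation being already linear. At a pole of $M$ lying at
the point, one has
\begin{equation}
\ord z_-\ge\lambda_-\ord s,\qquad \ord z_+\ge\lambda_+\ord s .
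\label{ordz}
\end{equation}
Indeed, if the first inequality failed, $\theta z_--\lambda_-z_-$ would have the
order of $z_-$ by (\ref{thetaord}), whereas $\ord N_-\ge\lambda_-\ord s$. The
first inequality gives $\ord N_+\ge\lambda_+\ord s$, and the second follows in
the same way.

For an integer $w$, let $\mathcal{A}_w$ be the complex vector space spanned by
the monomials $M^hu^kv^l$, in three indeterminates, with $h\ge\max(k,l)$ and
$mh+\nu(k+l)\le w$. Those with $k\ge l$ are the products of powers of $M$, $Mu$,
$Muv$, which contribute $m$, $m+\nu$, $m+2\nu$ to the last sum. The case $k\le l$
is symmetric. Hence
\[
\dim\mathcal{A}_w=\frac{w^3}{3m(m+\nu)(m+2\nu)}+O(w^2).
\]
For $R\in\mathcal{A}_w$, the product $s^wR$ is a polynomial in $s,U,V$, hence a
power series in $s,z_-,z_+$. At each of the $2/m$ points, require this series to
contain no monomial $s^hz_-^kz_+^l$ with $h+k\lambda_-+l\lambda_+\le w$. The
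number of these linear conditions is
\[
\frac2m\cdot\frac{w^3}{6\lambda_+\lambda_-}+O(w^2).
\]
Since $\alpha$ is real and nonzero, (\ref{prod}) gives
$\lambda_+\lambda_->(m+\nu)(m+2\nu)$. For $w$ large, there is therefore a
solution $R\neq0$.

By (\ref{ordz}), the element $R(M,u,v)$ of $\FF$ vanishes at every pole of $M$.
By Lemma \ref{Lplace}(a), it is finite at all other places. It thus belongs to
$K$, and it is zero.
\end{proof}

% ----------------------------------------------------------------------
\subsection{Irreducibility of CGL}

\begin{theorem}\label{Tirr}
Let $(M,u,v)$ solve (\ref{S}) in a differential field $L$, with $M\notin\CC$. For
a differential field $K$ with $\CC\subset K\subset L$, denote by $T(K)$ the
transcendence degree of $K(M,u,v)$ over $K$. Then $T(K)\neq2$, and $T(K)=1$
implies $T(\CC)=1$.
\end{theorem}

\begin{proof}
If $T(K)=2$, the polynomials over $K$ which vanish at $(M,u,v)$ form a principal
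prime ideal $(G)$, stable under $D$. Lemma \ref{Lsurf} then gives $M=0$, a
contradiction.

Let $T(K)=1$. Replacing $K$ and $L$ by their algebraic closures, we are in the
setting of section \ref{Splaces}. Suppose that a pole of $M$ lies at a rigid
point. By Lemma \ref{Lrigid}, $M,u,v$ belong to $\CC((s))$. The fields $\CC((s))$
and $K$ are linearly disjoint over $\CC$ in $K((s))$, as one sees coefficient by
coefficient. Hence $T(\CC)=T(K)=1$.

Otherwise, Lemma \ref{Laux} gives $T(\CC)\le2$. The value $2$ is excluded by the
first assertion, and $T(\CC)\ge T(K)$, so $T(\CC)=1$.
\end{proof}

\textit{Remark}. No restriction on $d_r/d_i$ is made in Theorem \ref{Tirr}. In
the language of \cite{NP,Jao}, it implies that the generic type of (\ref{S}) is
minimal for all parameter values with $d_i\neq0$.

% ======================================================================
\section{Application of the method to CGL}
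\label{Sappl}

We now prove Theorem \ref{Tmain}.

% ----------------------------------------------------------------------
\subsection{Every closed form obeys a subequation}

If $M$ obeys a subequation, then $\CC(M,M')$ is a differential field of
transcendence degree one, and $M$ has a closed form.

Conversely, let $M$ belong to the last field of a chain as in Definition
\ref{def}. We must prove that $T(\CC)=1$. If not, Theorem \ref{Tirr} shows that
$T(\CC)=3$, and that $T(K)\in\{0,3\}$ for every differential field $K$. By Lemma
\ref{Lgen}, $T(K_N)=0$. There is therefore an index $j$ such that
\[
T(K_j)=3,\qquad T(K_{j+1})=0 .
\]
The transcendence degree of $K_{j+1}$ over $K_j$ is then at least three, so this
step is not of type (i). For the two other types we use the standard change of
base which makes the extension generated by constants. Let $L=K_{j+1}(M,u,v)$.

For type (ii), adjoin to $L$ a square matrix $Z$ of indeterminates, with
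$Z'=BZ$. The components $C_1,\dots,C_e$ of $Z^{-1}y$ have zero derivative.

For type (iii), let $y$ be the given point of the abelian variety, and let
$\partial_1,\dots,\partial_g$ be the invariant vector fields coming from $\CC^g$.
Then $\phi(y)'=\sum_k h_k'\,(\partial_k\phi)(y)$ for each rational function
$\phi$ regular at $y$. Adjoin to $L$ a generic point $Z$ of the variety, and
extend the derivation by the same formula with $Z$ in place of $y$. Since the
$\partial_k$ are translation invariant, the coordinates $C_1,\dots,C_e$ of the
point $y-Z$ have zero derivative.

In both cases $K'=K_j(Z)$ is a differential field, and $T(K')=3$ because $Z$ is
generic over $L$. Each field $K'(C_1,\dots,C_k)$ is differential, and the last
one contains $K_{j+1}$. When the $C_k$ are adjoined one at a time, $T$ goes from
$3$ to $0$ and decreases by at most one at each step. It must take the value $2$,
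which contradicts Theorem \ref{Tirr}.

Hence $T(\CC)=1$, and $M$, $M'$ are algebraically dependent over $\CC$.

% ----------------------------------------------------------------------
\subsection{Number and degree of the subequations}

A closed form wave thus lies on an irreducible algebraic curve of $\CC^3$, with
function field $\FF=\CC(M,u,v)$, and this curve determines the subequation.
Section \ref{Splaces} applies with $K=\CC$.

If a pole of $M$ lies at a rigid point, the ideal of the curve consists of the
polynomials which vanish on $(s^{-m},s^{-\nu}\varphi(s))$. There are at most four
such curves.

Any other curve requires an exceptional ratio, and by Lemma \ref{Laux} it lies in
the algebraic set
\[
R=DR=D^2R=\dots=0 .
\]
In characteristic zero, the minimal primes of a differential ideal are
differential, so the irreducible components of this set are invariant. By Lemma
\ref{Lsurf}, those not contained in $M=0$ have dimension at most one. The curve
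is therefore one of these finitely many components. This completes the proof of
(a).

If $d_r/d_i$ is not exceptional, all four points are rigid. The degree
$[\FF:\CC(M)]$ is the number of embeddings of $\FF$ in the field of Puiseux
series in $s$ which send $M$ to $s^{-m}$. By Lemmas \ref{Lplace} and
\ref{Lrigid}, each of them sends $(u,v)$ to one of the four pairs
$s^{-\nu}\varphi(s)$. This degree is thus at most four, and it bounds the degree
of the subequation in $M'$. This proves (b).

% ----------------------------------------------------------------------
\subsection{Meromorphy for CGL3 and CGL5}

Let $\Gamma$ be the compact Riemann surface of $\FF$. The derivation is a
meromorphic vector field $\tau'\,{\rm d}/{\rm d}\tau$ on $\Gamma$, and the wave is
locally one of its integral curves. If this vector field has no pole, its flow is
defined for all complex $\xi$, and $M$ is meromorphic on $\CC$.

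\textit{The singlevalued case}. Suppose that the vector field has a pole. The
form ${\rm d}\xi={\rm d}\tau/\tau'$ has a zero there, so $\xi-\xi_0=\tau^e$ with
$e\ge2$ for a suitable uniformizer. Remove from $\Gamma$ the finitely many zeros
and poles of ${\rm d}\xi$. What remains is connected and has $\int{\rm d}\xi$ as a
local coordinate, so $M$ can be continued up to a neighborhood of the place. One
turn around $\xi_0$ then replaces $\tau$ by $e^{2\pi i/e}\tau$. This changes the
germ of $M$, because $M$ and its derivatives generate $\FF$ (Lemma \ref{Lgen}).
If $M$ is singlevalued, the vector field therefore has no pole, and $M$ is
meromorphic.

Moreover, in that case $\rho=-1$ at a pole of $M$, and Lemma \ref{Lplace}(b) gives
$n\ord M=-2$. This requires $n\le2$, which proves (d).

\textit{The nonexceptional case}. Let $n\le2$, so that $\nu=1$. At a pole of $M$,
Lemma \ref{Lrigid} embeds $\FF$ in $\CC((s))$, with $s'=-(U+V)/m\in\CC[[s]]$. The
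derivation thus preserves the local ring of the place.

For the other places, consider the ring $\mathcal{A}=\CC[M,P,Q,E]\subset\FF$,
where $P=Mu$, $Q=Mv$, $E=Muv$. Its field of fractions is $\FF$, and it is stable
under the derivation, since
\[
M'=P+Q,\quad P'=\kappa P+E-fM,\quad Q'=\kappa Q+E-\bar fM,\quad
E'=2\kappa E-fQ-\bar fP .
\]
By Lemma \ref{Lplace}(a), the local rings of the places where $M$ is finite are
the localizations of the integral closure of $\mathcal{A}$. A theorem of
Seidenberg \cite{Sei} states that a derivation of a noetherian domain containing
$\mathbb{Q}$ preserves its integral closure. The derivation therefore preserves
these local rings too. The vector field has no pole, and $M$ is meromorphic. This
ends the proof of (c) and of Theorem \ref{Tmain}.

% ----------------------------------------------------------------------
\subsection{CGL3 homoclinic hole}

The hole of van Hecke \cite{vH} is an orbit homoclinic to a plane wave: $M$ tends
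to the same nonzero limit at both ends of the real axis, and the local wavenumber
$(\arg a)'$ also has the same limit at both ends.

\begin{corollary}\label{Chole}
For CGL3 with $\gamma\neq0$ and $d_r/d_i$ not exceptional, in particular for
$|d_r/d_i|<47/(6\sqrt6)$, no traveling wave homoclinic to a plane wave has a
closed form.
\end{corollary}

\begin{proof}
By Theorem \ref{Tmain}(c), such a wave would be one of the four CGL3 solutions of
\cite[Table 1]{CMNW}. The elliptic one has no limit at infinity. The pulse and
the front tend to zero at one end at least. The remaining one is the hole of
Bekki and Nozaki \cite{BN},
\[
a=\Big(c_1\tanh\frac{k\xi}{2}+c_2\Big)
\exp i\Big(\alpha\log\cosh\frac{k\xi}{2}+c_3\xi\Big),
\]
whose two limiting wavenumbers differ by $\alpha k\neq0$.
\end{proof}

In the usual normalization $A_t=A+(1+ic_1)A_{xx}-(1-ic_3)|A|^2A$, the ratio is
$d_r/d_i=(c_1c_3-1)/(c_1+c_3)$. The corollary thus covers the whole region
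$|c_1c_3-1|\le3.19\,|c_1+c_3|$, and the rest of the plane except countably many
curves.

% ======================================================================
\section{Conclusion and perspectives}

For CGL3 and CGL5, the eleven meromorphic traveling waves exhaust the
singlevalued closed forms, and for nonexceptional ratios they exhaust all closed
forms. In the latter case, every other traveling wave obeys no algebraic ODE of
order lower than three, even with closed form coefficients. This applies in
particular to the solutions defined by the Laurent series of $M$ when the
constraints listed in \cite{CMNW} are not met.

Three questions remain open.

The first concerns the exceptional ratios (\ref{exc}). We have proved that a
multivalued closed form of CGL3/5 would obey one of finitely many subequations,
but we have neither found nor excluded such a solution.

The second concerns implicit descriptions. Definition \ref{def} deals with $M$ as
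a function of $\xi$. It includes the inversion of an abelian integral, but not
every parametric representation of the pair $(\xi,M)$.

The third is the explicit list for $n\ge3$, starting with the septic equation.
For nonexceptional ratios, Theorem \ref{Tmain}(b) reduces it to the search for
subequations of degree at most four, the same degree as for CGL5.

% ======================================================================
\appendix
\section{The four remaining weights}
\label{App}

We complete the proof of Lemma \ref{Lhom}. Set $P=a_1b$, $Q=ab_1$, $E=a_1b_1$ and
$J=P-Q$, so that $ME=PQ$. Write $H=H_0+\dots+H_\delta$, with $H_h$ homogeneous of
degree $h$ in $(a_1,b_1)$ and $H_\delta\neq0$. The operator $X_0$ raises this
degree by one and $X_1$ lowers it by one, so (\ref{darb}) implies
$X_0H_\delta=0$.

The kernel of $X_0$ is $\CC[a_1,b_1,J]$. Indeed, $X_0=a_1\partial_a$ in the
coordinates $(a,J,a_1,b_1)$, so an element of the kernel is $\sum_lC_lJ^l$ with
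$C_l\in\CC(a_1,b_1)$. Setting $a=0$ shows that $a_1^lC_l$ is a polynomial, and
setting $b=0$ shows that $b_1^lC_l$ is one. Hence $C_l$ is a polynomial.

It follows that $H_\delta$ is the product of $J^l$ by a form of degree $\delta-l$
in $(a_1,b_1)$, where
\begin{equation}
W=(n+1)\delta+l,\qquad 0\le l\le\delta .
\label{Wdl}
\end{equation}
We compare this with (\ref{weights}), and use the identity
\begin{equation}
X_0\big[M^h(c_1P+c_2Q)\big]
=M^{h-1}\big[hc_1P^2+(h+1)(c_1+c_2)PQ+hc_2Q^2\big].
\label{id}
\end{equation}

\textit{Cases $k=1,2$}. One has $0<W<n+1$ for $k=1$, and $n+2<W<2n+2$ for $k=2$.
Neither is compatible with (\ref{Wdl}).

\textit{Case $k=3$}. Here $\beta\neq0$ and $n+2<W<3n+3$. Thus $\delta=2$ and
$l=1+n/4$, which forces $n=4$. After scaling, $H_2=J^2$, so $\chi=0$ and
$H_1=M^3(c_1P+c_2Q)$. The terms of degree two in (\ref{darb}) read
$X_0H_1=\beta M^2J^2$. By (\ref{id}),
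\[
3c_1=3c_2=\beta,\qquad 4(c_1+c_2)=-2\beta .
\]
Hence $\beta=0$, a contradiction.

\textit{Case $k=4$}. Here $\beta=\chi=0$ and $2n+4<W<4n+4$. Thus $\delta=3$ and
$l=1$. After scaling, $H_3=JE$ and $H_1=M^{n+1}(c_1P+c_2Q)$. The terms of degree
two in (\ref{darb}) read
\[
X_0H_1=-X_1(JE)=M^n\big[\bar dP^2+2(d-\bar d)PQ-dQ^2\big].
\]
By (\ref{id}),
\[
(n+1)c_1=\bar d,\qquad (n+1)c_2=-d,\qquad (n+2)(c_1+c_2)=2(d-\bar d).
\]
Hence $(3n+4)(d-\bar d)=0$, which contradicts $d_i\neq0$. \qed

% ======================================================================
\end{document}
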